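\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\vp{\varepsilon}

\begin{document}
\title{A short construction of a non-negative Schauder basis for $L_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Freeman, Powell, and Taylor that for
all $\vp>0$, $L_2(\R)$ has a Schauder basis of non-negative functions with
basis constant at most $1+\vp$. The basis is the image of a classical
conditional basis of $\ell_2$ under a single operator, which is a small
perturbation of a unitary. The same argument determines which boundedly
generating closed cones in Hilbert space contain a Schauder basis.
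\end{abstract}

\section{Introduction}

Given $1\leq p<\infty$, one may ask whether $L_p(\R)$ has a coordinate system
in which all cancellation comes from the coefficients, the functions
themselves being non-negative. Powell and Spaeth \cite{PS} showed that neither
an unconditional basis nor an unconditional quasi-basis can have this form, and
they asked about conditional Schauder bases.

Johnson and Schechtman \cite{JS} answered the question for $L_1(\R)$. Freeman,
Powell, and Taylor \cite{FPT} then proved that for all $\vp>0$, $L_2(\R)$ has a
Schauder basis of non-negative functions with basis constant at most $1+\vp$.
Recently, Freeman, Liehr, and Taylor \cite{FLT} obtained the same conclusion
for every $1\leq p<\infty$, and showed that the constant $1$ cannot be attained.
Both proofs for $L_2(\R)$ build the basis by induction. Each stage subdivides
finitely many intervals, attaches a finite conditional basis to the pieces,
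and estimates the partial sum projections of the enlarged system.

Our purpose is to prove the theorem of \cite{FPT}, including the bound on the
basis constant, without such an induction and without subdividing any interval.
We start from the conditional basis of $\ell_2$ due to McCarthy and Schwartz
\cite{MS}, whose vectors are already non-negative. We write down one
isomorphism of $\ell_2$ onto $L_2(\R)$ which is almost an isometry and which
keeps these vectors non-negative. The complete proof is in Section
\ref{S:basis}. Beyond elementary Hilbert space theory, it uses only the
standard criterion for a sequence to be a basis. The argument is specific to
Hilbert space, so it does not recover the results of \cite{FLT} for $p\neq2$.
On the other hand, it uses very little about the positive cone, and in Section
\ref{S:cones} we apply it to other cones.

\section{A positive basis for $L_2(\R)$ from a single operator}\label{S:basis}

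All spaces are real unless stated otherwise, and we call a function
{\em positive} if it is non-negative almost everywhere. A sequence
$(x_j)_{j=1}^\infty$ in a Banach space $X$ is a {\em Schauder basis} if each
vector in $X$ has exactly one norm convergent expansion
$\sum_{j=1}^\infty b_jx_j$. Its {\em basis constant} is the supremum of the
norms of the partial sum projections. Recall (see \cite[Section 1.1]{AK}) that
a sequence of non-zero vectors with dense span is a Schauder basis with basis
constant at most $C$ if and only if
\begin{equation}\label{E:basis}
\Big\|\sum_{j=1}^m b_jx_j\Big\|\leq C\Big\|\sum_{j=1}^n b_jx_j\Big\|
\qquad\textrm{for all $m\leq n$ and all scalars $b_1,\dots,b_n$.}
\end{equation}
In this case, if $T$ is an isomorphism of $X$ onto $Y$ then
$(Tx_j)_{j=1}^\infty$ is a Schauder basis of $Y$ with basis constant at most
$C\|T\|\|T^{-1}\|$.

The basis in the following lemma is that of McCarthy and Schwartz \cite{MS}
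(see also \cite[Proposition 2.b.11]{LT}), and a finite cyclic variant of it
is used in \cite{FPT}. We need its conditionality in the following form: on
the basis vectors, certain functionals of norm one are dominated by
functionals of very small norm.

\begin{lem}\label{L:conditional}
Let $\delta>0$ and let $(e_i)_{i=1}^\infty$ be an orthonormal basis of a
Hilbert space $H$. There exist sequences $(x_j)_{j=1}^\infty$,
$(v_n)_{n=1}^\infty$, and $(u_n)_{n=1}^\infty$ in $H$ such that
\begin{enumerate}
\item $(x_j)_{j=1}^\infty$ is a Schauder basis of $H$ with basis constant at
most $1+\delta$, and $\langle x_j,e_i\rangle\geq0$ for all $i,j\in\N$.
\item $(v_n)_{n=1}^\infty$ is orthonormal and $\|u_n\|\rightarrow0$.
\item $|\langle x_j,v_n\rangle|\leq\langle x_j,u_n\rangle$ for all $j,n\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_k=c/(k\ln(k+1))$ for odd $k$ and $a_k=0$ for even $k$. If $c>0$ is
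small enough then
$$\sum_{k=1}^\infty ka_k^2\leq\delta^2\qquad\textrm{and}\qquad
\sum_{k=1}^\infty a_k=\infty.$$
We define
$$x_j=e_j\quad\textrm{for even }j,\qquad
x_j=e_j+\sum_{k=1}^\infty a_ke_{j+k}\quad\textrm{for odd }j.$$
These vectors have non-negative coordinates, and $x_j-e_j$ involves only the
$e_i$ with $i$ even and $i>j$. In particular, the closed span of
$(x_j)_{j=1}^\infty$ contains every $e_j$, and so it is $H$.

We first prove (1). Let $m\leq n$, $x=\sum_{j=1}^nb_jx_j$, and
$y=\sum_{j=1}^mb_jx_j$. Let $P$ be the orthogonal projection onto the span of
$e_1,\dots,e_m$. Then $Py=Px$, and $x_j=Px_j$ for even $j\leq m$. For odd
$j\leq m$ we have $b_j=\langle x,e_j\rangle$. Thus, by the Cauchy--Schwarz
inequality,
\begin{align*}
\|y-Py\|^2
&\leq\Big(\sum_{j\leq m,\ j\textrm{ odd}}b_j^2\Big)
\Big(\sum_{j\leq m,\ j\textrm{ odd}}\|x_j-Px_j\|^2\Big)\\
&\leq\|x\|^2\sum_{j=1}^m\sum_{k>m-j}a_k^2
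\ \leq\ \|x\|^2\sum_{k=1}^\infty ka_k^2\ \leq\ \delta^2\|x\|^2.
\end{align*}
Hence $\|y\|\leq\|Px\|+\delta\|x\|\leq(1+\delta)\|x\|$, which is
\eqref{E:basis}.

We now prove (2) and (3). Given $n\in\N$, let $N=2^n$, let
$A_n=a_1+\dots+a_N$, and let $J_n$ be the set of the $N$ odd integers between
$2N$ and $4N$. We define
$$v_n=\frac{1}{\sqrt N}\sum_{i\in J_n}e_i\qquad\textrm{and}\qquad
u_n=\frac{1}{A_n\sqrt N}\sum_{i=1}^{5N}e_i.$$
The sets $J_n$ are pairwise disjoint and $\|u_n\|=\sqrt5/A_n\rightarrow0$,
which gives (2). If $j\notin J_n$ then
$\langle x_j,v_n\rangle=0\leq\langle x_j,u_n\rangle$. If $j\in J_n$ then
$j+N\leq5N$, and so
$$\langle x_j,u_n\rangle\geq\frac{a_1+\dots+a_N}{A_n\sqrt N}
=\frac1{\sqrt N}=\langle x_j,v_n\rangle.$$
This gives (3).
\end{proof}

We pause to explain how the lemma will be used and what is taken from earlier
work. If the $e_i$ are indicator functions of disjoint unit intervals, then
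$(x_j)_{j=1}^\infty$ is a positive basis for a small subspace $H$ of
$L_2(\R)$. We carry $H$ onto all of $L_2(\R)$ by a unitary $U$ which moves
only the directions $v_n$. This does not change the basis constant, but it may
destroy positivity. By (3), positivity can be restored by adding an operator
$K$ of small norm.

Restoring positivity by a small rank one operator is a device of Freeman,
Liehr, and Taylor \cite[Section 2]{FLT}. Our $K$ is a sum of such operators,
and $u_n$ plays the role of their vector $z_N$. Spreading an arbitrary vector
over a long block of well-behaved vectors by an orthogonal transformation is
also an old idea, familiar from the work of Olevskii \cite{O} and of Ovsepian
and Pe\l czy\'nski \cite{OP}. The new point here is to use $U$ to obtain
completeness in one step. This removes the equidistributed partitions and the
estimates of angles between blocks in \cite{FPT}. It also removes the unequal
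splittings of intervals, the rescaled pairs of vectors, and the bounds for an
inverse Toeplitz matrix and for the Hilbert matrix in \cite{FLT}.

\begin{thm}[Freeman, Powell, and Taylor]\label{T:L2}
Let $\vp>0$. Then $L_2(\R)$ has a Schauder basis of non-negative functions
whose basis constant is at most $1+\vp$.
\end{thm}

\begin{proof}
Choose $0<\delta<1$ such that $(1+\delta)^2/(1-\delta)\leq1+\vp$. Let
$e_i=1_{[i,i+1)}$ for $i\in\N$, let $H\subseteq L_2(\R)$ be the closed span of
$(e_i)_{i=1}^\infty$, and take $(x_j)$, $(v_n)$, and $(u_n)$ from Lemma
\ref{L:conditional}. By (1), each $x_j$ is a positive function. By passing to
a subsequence of the pairs $(v_n,u_n)$, we may assume that
$\sum_{n=1}^\infty\|u_n\|\leq\delta/2$.

Let $W=\{x\in H:\langle x,v_n\rangle=0\textrm{ for all }n\}$. The orthogonal
complement of $W$ in $L_2(\R)$ is separable and contains every $v_n$, so it
has an infinite orthonormal basis $(g_n)_{n=1}^\infty$. Let $d_n=g_n-v_n$, and
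define $U,K:H\rightarrow L_2(\R)$ by
$$Ux=x+\sum_{n=1}^\infty\langle x,v_n\rangle d_n\qquad\textrm{and}\qquad
Kx=\sum_{n=1}^\infty\langle x,u_n\rangle|d_n|.$$
The operator $U$ is the identity on $W$ and sends $v_n$ to $g_n$ for all $n$.
Thus, $U$ is an isometry of $H$ onto $L_2(\R)$. As $\|d_n\|\leq2$, we have
$\|K\|\leq\delta$. It follows that $T=U+K=(I+KU^{-1})U$ is an isomorphism of
$H$ onto $L_2(\R)$ with $\|T\|\|T^{-1}\|\leq(1+\delta)/(1-\delta)$. Hence,
$(Tx_j)_{j=1}^\infty$ is a Schauder basis of $L_2(\R)$ with basis constant at
most $(1+\delta)^2/(1-\delta)\leq1+\vp$.

Finally, for all $j\in\N$ we have the norm convergent expansion
\begin{equation}\label{E:positive}
Tx_j=x_j+\sum_{n=1}^\infty
\Big(\langle x_j,v_n\rangle d_n+\langle x_j,u_n\rangle|d_n|\Big).
\end{equation}
By (3), every term of the sum is a positive function. Thus, $Tx_j\geq0$.
\end{proof}

\begin{rem}
The same functions form a Schauder basis of complex $L_2(\R)$ with the same
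basis constant, as $\|f+ig\|^2=\|f\|^2+\|g\|^2$ for real $f$ and $g$. The
proof also identifies the basis up to equivalence: it is almost isometrically
equivalent to the McCarthy--Schwartz basis.
\end{rem}

\section{Schauder bases in cones}\label{S:cones}

The order structure of $L_2(\R)$ entered Section \ref{S:basis} only through
the existence of a positive orthonormal sequence and through the functions
$|d_n|$. We say that a closed convex cone $\mathcal C$ in a Banach space $X$
is {\em boundedly generating} if there exists $M\geq1$ such that every $d\in X$
can be written as $d=p-q$ with $p,q\in\mathcal C$ and $\|p\|+\|q\|\leq M\|d\|$.

\begin{thm}\label{T:cone}
Let $\mathcal C$ be a boundedly generating closed convex cone in a separable
infinite dimensional Hilbert space $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\mathcal C$ contains a Schauder basis of $X$.
\item[(b)] $\mathcal C$ contains a normalized weakly null sequence.
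\item[(c)] For all $\vp>0$, $\mathcal C$ contains a Schauder basis of $X$ with
basis constant at most $1+\vp$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly, (c) implies (a). A weak cluster point of a normalized Schauder basis
is annihilated by all of the coefficient functionals, and hence is $0$. As the
unit ball of $X$ is weakly compact, this shows that (a) implies (b).

We first prove (c) when $\mathcal C$ contains an orthonormal sequence
$(e_i)_{i=1}^\infty$. We repeat the proof of Theorem \ref{T:L2} with $X$ in
place of $L_2(\R)$, now arranging that $\sum\|u_n\|\leq\delta/(2M)$. Each
$x_j$ is in $\mathcal C$ by (1). Write $d_n=p_n-q_n$ with
$p_n,q_n\in\mathcal C$ and $\|p_n\|+\|q_n\|\leq2M$, and use $p_n+q_n$ in place
of $|d_n|$. We still have $\|K\|\leq\delta$, and the $n$th term of the sum in
\eqref{E:positive} becomes
$$\langle x_j,u_n+v_n\rangle p_n+\langle x_j,u_n-v_n\rangle q_n,$$
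which is in $\mathcal C$ by (3). Thus, $Tx_j\in\mathcal C$ for all $j\in\N$.

We now assume only (b), and let $0<\eta<1$. Applying the Gram--Schmidt process
to a sufficiently sparse subsequence $(c_i)_{i=1}^\infty$ of the given weakly
null sequence produces an orthonormal sequence $(e_i)_{i=1}^\infty$ with
$\sum\|c_i-e_i\|\leq\eta$. The operator
$Sx=x+\sum\langle x,e_i\rangle(c_i-e_i)$ satisfies $\|S-I\|\leq\eta$ and
$Se_i=c_i$. By the previous case, the boundedly generating cone
$S^{-1}\mathcal C$ contains a Schauder basis with basis constant at most
$1+\eta$. Its image under $S$ lies in $\mathcal C$ and has basis constant at
most $(1+\eta)^2/(1-\eta)$. This proves (c).
\end{proof}

Condition (b) holds for the non-negative functions in any separable infinite
dimensional $L_2(\mu)$, a case noted in \cite{FPT}. It also holds for the
non-negative functions in the Sobolev space $W^{1,2}(\R^d)$, and for the
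positive semidefinite operators in the space of self-adjoint Hilbert--Schmidt
operators on $\ell_2$. In each case, taking positive and negative parts shows
that the cone is boundedly generating. Condition (b) fails for the cone
$\{(t,x)\in\R\oplus_2\ell_2:t\geq\|x\|\}$, which therefore contains no Schauder
basis even though it has interior points.

\section{Open problems}

By Theorem \ref{T:L2} and its proof, the McCarthy--Schwartz basis is
equivalent to a positive basis of $L_2(\R)$. By \cite{PS}, the unit vector
basis of $\ell_2$ is not. We do not know where the dividing line lies.

\begin{problem}
Which Schauder bases of $\ell_2$ are equivalent to a Schauder basis of
$L_2(\R)$ formed of non-negative functions?
\end{problem}

The implication from (a) to (b) in Theorem \ref{T:cone} holds in every
reflexive space, whereas our proof of the converse relies on the unitary $U$.
The next question is related to the problem in \cite{FPT} of finding a Banach
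lattice which has a basis but no positive basis.

\begin{problem}
Let $X$ be a reflexive Banach space with a Schauder basis, and let
$\mathcal C\subseteq X$ be a boundedly generating closed convex cone which
contains a normalized weakly null sequence. Must $\mathcal C$ contain a
Schauder basis of $X$?
\end{problem}

\end{document}
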